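\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{The modular support problem for sets of discriminants of positive density}
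\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $j\neq j'$ be algebraic numbers. We ask how often every prime dividing the value $H_D(j)$ of a Hilbert class polynomial also divides $H_D(j')$. If $(j,j')$ lies on a proper special subvariety of $Y(1)^2$, these discriminants $D$ have density zero except for exactly eight ordered pairs, for which we determine them up to density zero. For all other pairs we prove upper bounds. It follows that, for rational $j$, the support property on a set of density greater than $1/2$ forces $j=j'$, and $1/2$ is optimal. Over any number field, it is enough to know the property for $D\equiv 5 \bmod 8$, with $O(T^{1/2-\varepsilon})$ exceptions up to $T$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following theorem of Campagna and Dill. In it, $\D$ is the set of negative integers congruent to $0$ or $1$ modulo $4$, and $H_D$ is the Hilbert class polynomial of discriminant $D$.

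\begin{thm}[Theorem 1.7 in \cite{CD}]\label{thm:CD}
Let $j,j'$ belong to a ring of $S$-integers $\cO_{K,S}$ of a number field $K$. Suppose that, for all but finitely many $D\in\D$, each prime ideal dividing $H_D(j)$ divides $H_D(j')$. Then $j=j'$, or $j$ and $j'$ are singular moduli of the same discriminant.
\end{thm}

This is a modular version of the solution of Erd\H{o}s's support problem by Corrales-Rodrig\'a\~nez and Schoof \cite{CRS}; function fields are treated in \cite{CD,CD2}. Campagna and Dill ask whether the second alternative is needed. They also show that the two zeroes of $H_{-15}$ have the support property for all $D\equiv1 \bmod 8$ \cite[Theorem 5.6]{CD}. So a quarter of all discriminants is not enough to force $j=j'$. We study how many are enough, and which other pairs behave like the zeroes of $H_{-15}$.

For $j,j'\in\cO_{K,S}$, put
\[
\Sigma(j,j')=\{D\in\D;\ \text{every maximal ideal of $\cO_{K,S}$ containing $H_D(j)$ contains $H_D(j')$}\}.
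\]
For $A\subseteq\D$, let $A(T)=\{D\in A;\ |D|\le T\}$. All densities are taken relative to $\D$, and logarithmic densities use the weights $1/|D|$. We call $(j,j')$ \emph{special} if it lies on a proper special subvariety of $Y(1)^2$. This means that $j$ or $j'$ is a singular modulus, or that $\Phi_n(j,j')=0$ for some modular polynomial $\Phi_n$.

Table \ref{tab} lists eight ordered pairs of singular moduli, of discriminants $d$ and $d'$, and attaches a set $\E(j,j')\subseteq\D$ to each. For every other pair with $j\ne j'$, we put $\E(j,j')=\emptyset$.

\begin{table}[ht]
\small
\begin{tabular}{rrllc}
$d$&$d'$&$(j,j')$&$\E(j,j')$&density\\ \hline
$-3$&$-12$&$(0,54000)$&$D\equiv1,8,9,12 \bmod 16$&$1/2$\\
$-3$&$-27$&$(0,-12288000)$&$D\equiv1 \bmod 3$&$1/3$\\
$-3$&$-48$&$0$ and either zero of $H_{-48}$&$D\equiv20 \bmod 32$&$1/16$\\
$-4$&$-16$&$(1728,287496)$&$D\equiv1 \bmod 8$&$1/4$\\
$-7$&$-28$&$(-3375,16581375)$&$D\equiv1 \bmod 8$&$1/4$\\
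$-15$&$-15$&the zeroes of $H_{-15}$, in either order&$D\equiv1 \bmod 8$&$1/4$
\end{tabular}
\medskip
\caption{The exceptional pairs.}\label{tab}
\end{table}

\begin{thm}[Theorems \ref{thm:nonCM} and \ref{thm:CM}]\label{thm:special}
Let $(j,j')\in\cO_{K,S}^2$ be special, with $j\ne j'$. Then $\Sigma(j,j')$ and $\E(j,j')$ differ by a set of density zero. For the pairs in Table \ref{tab}, the set $\Sigma(j,j')$ contains every $D\in\E(j,j')$ with $\Q(\sqrt D)\ne\Q(\sqrt d)$.
\end{thm}

For the remaining pairs we need one more notion. Let $\cO_D$ be the order of discriminant $D$. Given $D_0\in\D$ and a finite set $\Omega$ of primes, the \emph{local class} of $D_0$ at $\Omega$ is the set of $D\in\D$ with $\cO_D\otimes\Z_\ell\simeq\cO_{D_0}\otimes\Z_\ell$ for all $\ell\in\Omega$. Equivalently, $D/D_0$ is the square of a unit in each of these $\Z_\ell$. Local classes have positive density, which can be arbitrarily small.

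\begin{thm}[Theorems \ref{thm:log}, \ref{thm:local}, and \ref{thm:div}]\label{thm:generic}
Suppose that $(j,j')\in\cO_{K,S}^2$ is not special.
\begin{enumerate}
\item The upper logarithmic density of $\Sigma(j,j')$ is at most
\[
\frac{[\Q(j):\Q]}{3L(2,\chi_{-3})}<0.43\,[\Q(j):\Q].
\]
\item If $A$ is a local class, then $|(A\setminus\Sigma(j,j'))(T)|\gg\sqrt T/(\log T)^3$ for arbitrarily large $T$.
\item Let $m\colon\D\to\mathbb N$ satisfy $m(D)=o(\sqrt{|D|})$. Then the $D$ for which $H_D(j)$ divides $H_D(j')^{m(D)}$ in $\cO_{K,S}$ have density zero.
\end{enumerate}
\end{thm}

These results weaken the hypothesis of Theorem \ref{thm:CD} and remove its second alternative.

\begin{cor}\label{cor:main}
Let $j,j'\in\cO_{K,S}$. Each of the following conditions implies $j=j'$.
\begin{enumerate}
\item The set $\Sigma(j,j')$ has upper logarithmic density greater than $1/2$, and $j\in\Q$ or $(j,j')$ is special.
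\item There are $\theta<1/2$ and a local class $A$ with $|(A\setminus\Sigma(j,j'))(T)|=O(T^\theta)$, and either $(j,j')$ is not in Table \ref{tab} or $A=\{D\equiv5 \bmod 8\}$.
\item The pair is not in Table \ref{tab}, and $H_D(j)\mid H_D(j')$ on a set of positive upper density.
\end{enumerate}
The constant $1/2$ in \emph{(1)} is optimal, already for $j,j'\in\Z$.
\end{cor}

We expect $\Sigma(j,j')$ to have density zero whenever $(j,j')$ is not special, but we do not prove this. In particular, Theorem \ref{thm:generic}~(1) says nothing when $[\Q(j):\Q]\ge3$. What we cannot exclude is that $H_D(j)$ is often, up to a small factor, a huge power of one prime of norm $|D|^{O(1)}$. Parts (2) and (3) are not affected by this difficulty.

In Section \ref{sec:primes}, we assume that $j$ is not a singular modulus. We show that, on average, one prime can account for the size of $H_D(j)$ for only one $D$. The method, in which one discards the closest special point and bounds the rest by counting lattice points, follows Charles \cite{Cha} and Shankar--Tang \cite{ST}. Averaging lets us do without the conjectural $p$-adic approximation bounds discussed in \cite{HMRL,Wang}.

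Section \ref{sec:CM} treats singular moduli. As in the work of Gross--Zagier \cite{GZ} and Lauter--Viray \cite{LV}, the primes dividing $H_D(j)$ come from pairs of quadratic orders in a quaternion algebra. For almost all $D$, we produce a prime at which the relative position of the two orders is prescribed. This reduces the support problem to a question about trees, and Table \ref{tab} is its answer. Section \ref{sec:generic} deals with non-special pairs. There we use, as Charles does, the size of $\Phi_n(j,j')$.

\section{Preliminaries and Notation}

We fix $\Qb\subseteq\mathbb C$, write $\Sigma=\Sigma(j,j')$, and denote by $f_D$ and $h(D)$ the conductor and the class number of $\cO_D$. The set $\Sigma$ does not change if $K$ is replaced by a finite extension and $S$ by the set of primes above it. Implied constants may depend on $K,S,j,j'$.

\subsection{Heights and class numbers}
For each place $v$ of $K$, we fix an absolute value $|\cdot|_v$ on $\Qb$ that induces $v$ and extends a standard absolute value of $\Q$. Put $n_v=[K_v:\Q_v]/[K:\Q]$, and let $\hgt$ be the absolute logarithmic height. For a singular modulus $x$ of discriminant $D$, we have
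\begin{equation}\label{eq:colmez}
\hgt(x)\ge c_1\log|D|-c_2
\end{equation}
with absolute constants $c_1>0$ and $c_2$. This is due to Colmez and Nakkajima--Taguchi, see \cite{Hab}. With $\psi(n)=n\prod_{\ell\mid n}(1+1/\ell)$, the bounds for the coefficients of $H_D$ in \cite{Enge} and of $\Phi_n$ in \cite{Coh} give
\begin{equation}\label{eq:upper}
\hgt(H_D(j))\ll\sqrt{|D|}(\log|D|)^2,\qquad \hgt(\Phi_n(j,j'))\le6\psi(n)\log n+O(\psi(n)).
\end{equation}

There are $O(T^{3/2})$ singular moduli with discriminant in $\D(T)$. For each $\varepsilon>0$ there is $F$ such that, for large $T$, all but $\varepsilon T$ of the $D\in\D(T)$ satisfy
\begin{equation}\label{eq:typical}
f_D\le F,\qquad |D|\ge T/F,\qquad h(D)\ge\sqrt T/F.
\end{equation}
Indeed, $h(Df^2)\ge h(D)$, and the upper density of the fundamental discriminants with $L(1,\chi_D)<\eta$ tends to $0$ with $\eta$ \cite{GS}.

\subsection{Reduction of singular moduli}
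For a singular modulus $x$ of discriminant $D$, let $E_x$ be an elliptic curve with invariant $x$. Let $\alpha_x$ be its endomorphism acting as $\sqrt D$ on the tangent space. A bar denotes reduction modulo a prime of $\Qb$ above $p$. We use the following facts from Deuring's theory, see \cite[Chapter 13]{Lang}, \cite{LV}, and \cite[Proposition 2.3]{CD}.
\begin{enumerate}
\item[(R1)] The curve $\bar E_x$ is supersingular if and only if $p$ does not split in $\Q(\sqrt D)$.
\item[(R2)] The polynomials $H_D$ and $H_{Dp^2}$ have the same zeroes in $\overline{\mathbb F}_p$. If $p\nmid f_D$, these are the invariants of the curves into whose endomorphism ring $\cO_D$ embeds optimally.
\item[(R3)] If $p\nmid f_D$, then $\cO_D\to\End(\bar E_x)$ is optimal, and $(\bar E_x,\bar\alpha_x)$ determines $x$.
\end{enumerate}
For the last assertion, write a second curve of discriminant $D$ as $E_y=\mathfrak a\otimes_{\cO_D}E_x$ with $\mathfrak a$ invertible. Then $\Hom_{\cO_D}(\bar E_x,\bar E_y)\simeq\mathfrak a$, so an equivariant isomorphism of the reductions makes $\mathfrak a$ principal.

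Part (1) of the next lemma is a form of an observation of Gross--Zagier \cite{GZ} and Kaneko \cite{Kan}.

\begin{lem}\label{lem:lattice}
Let $E$ be an elliptic curve over an Artinian local ring of characteristic $p^r$, and let $\Lambda$ be its lattice of endomorphisms of trace zero.
\begin{enumerate}
\item If $\alpha,\beta\in\Lambda$ are linearly independent, then $t=\alpha\beta+\beta\alpha$ is an integer and $4\alpha^2\beta^2-t^2$ is a positive multiple of $p^r$.
\item Suppose that the non-zero elements of $\Lambda$ of degree at most $T$ lie on exactly $N\ge2$ lines through $0$. Then $N\ll T^{3/2}p^{-3r/4}$. If the base is $\overline{\mathbb F}_p$, then $E$ is supersingular, $p\le4T^2$, and $N\ll Tp^{-1/2}+T^{3/2}p^{-1}$.
\end{enumerate}
The implied constants are absolute.
\end{lem}

\begin{proof}
The ring $\End(E)$ embeds into the endomorphism ring of the special fibre. So $\Lambda$ has rank at most $3$, and $\deg\alpha=-\alpha^2$ is a positive definite integral form on it. The commutator $\gamma=\alpha\beta-\beta\alpha$ acts as zero on the Lie algebra of $E$, which is free of rank one. Hence so does the negative integer $\gamma^2=t^2-4\alpha^2\beta^2$. This proves (1).

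In (2), the successive minima of $\sqrt{\deg}$ satisfy $p^{r/2}/2\le\mu_1\mu_2\le T$ by (1). Moreover,
\[
N\ll \frac{T}{\mu_1\mu_2}+\frac{T^{3/2}}{\mu_1\mu_2\mu_3}\ll\Big(\frac T{\mu_1\mu_2}\Big)^{3/2},
\]
where $\mu_3=\infty$ in rank $2$. Over $\overline{\mathbb F}_p$, the ring $\End(E)$ is non-commutative, hence a maximal order of reduced discriminant $p$. Then $\mu_1\mu_2\mu_3\gg p$.
\end{proof}

\begin{lem}\label{lem:congruent}
Let $x\ne y$ be singular moduli of discriminants $D_1,D_2$ that are congruent modulo a prime above $p$. Then $p\le4D_1D_2$. If $D_2=n^2D_1$ with $n\in\mathbb N$, then $p\le4n|D_1|$.
\end{lem}

\begin{proof}
We may assume $p\nmid2D_1D_2$. Identify $\bar E_x$ with $\bar E_y$. Suppose that $\bar\alpha_x$ and $\bar\alpha_y$ are proportional. Optimality gives $D_1=D_2$, and the action on the tangent space gives $\bar\alpha_x=\bar\alpha_y$. This contradicts (R3). So $p$ divides a positive integer $4D_1D_2-t^2$. If $D_2=n^2D_1$, this integer equals $(2n|D_1|-t)(2n|D_1|+t)$.
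\end{proof}

\subsection{Supersingular primes}
We need Serre's theorem on the density of supersingular primes in a form that also covers primes of residue degree greater than one.

\begin{lem}\label{lem:ss}
Let $j\in\Qb$ not be a singular modulus. The rational primes $p$ such that $j$ is supersingular modulo some prime above $p$ have density zero.
\end{lem}

\begin{proof}
Take $K/\Q$ Galois of degree $m$, and $E/K$ with invariant $j$. Let $G$ be the image of $\Gal(\Qb/\Q)$ in the representation induced from $V_\ell E$, and let $G_0$ be the image of $\Gal(\Qb/K)$. The natural map $\pi\colon G_0\to\mathrm{PGL}(V_\ell E)$ has open image \cite[Chapter IV]{Ser}. The twelfth power of a supersingular Frobenius endomorphism is an integer. So, apart from finitely many $p$, a Frobenius element $g\in G$ at a supersingular prime satisfies $\pi(g^N)=1$, where $N=12m$.

We claim that the analytic map $g\mapsto\pi(g^N)$ has non-zero differential everywhere. Its fibre over $1$ is then closed of measure zero. This fibre has finitely many conjugates, so Chebotarev's theorem gives the lemma.

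Put $A=\mathrm{Ad}(g)$. Up to translation, the differential at $g$ is $X\mapsto\sum_{0\le i<N}d\pi(A^iX)$. The ideals $\mathfrak k_i=\ker(d\pi\circ A^i)$ of $\mathrm{Lie}(G)$ have the simple quotient $\mathfrak{pgl}_2$, and their least period $e$ divides $m$. The automorphism of $\mathrm{Lie}(G)/\mathfrak k_0=\mathfrak{pgl}_2$ induced by $A^e$ is a conjugation, so it fixes some $Y\ne0$. Since $\mathfrak k_0,\dots,\mathfrak k_{e-1}$ are distinct, there is $X$ with $d\pi(X)=Y$ and $X\in\mathfrak k_i$ for $0<i<e$. The differential sends $X$ to $(N/e)Y\ne0$.
\end{proof}

\subsection{Prime values of quadratic polynomials}
The following is a variant of a theorem of Davenport and Heilbronn \cite{DH}. The standard tools in its proof can be found in \cite{IK}.

\begin{lem}\label{lem:DH}
Let $g\in\Z[t]$ have degree $2$. Consider the $N\in\mathbb N$ such that no prime divides all values of $N-g(t)$. For all such $N$ outside a set of density zero, some value $N-g(t)$ is a prime $\ge N/2$.
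\end{lem}

\begin{proof}
We consider $N\in(X/2,X]$ and put $\cL=\log X$. Choose an integer $Y\asymp\sqrt X$ with $|g(t)|\le X/4$ for $1\le t\le Y$, and let $G(\xi)=Y^{-1}\sum_{t\le Y}e^{2\pi ig(t)\xi}$. By Weyl's inequality, there is $B$ such that $|G(\xi)|\le\cL^{-2}$ outside the arcs $|\xi-a/q|\le\cL^B/X$ with $q\le\cL^B$.

Let $W$ be the product of the primes up to $\cL^B$. Put $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta'(n)=W/\varphi(W)$ if $\gcd(n,W)=1$, with value $0$ otherwise. Sum these functions over $n\le y\le2X$ with $n\equiv a \bmod q$, where $q\le\cL^B$. By the Siegel--Walfisz theorem and the fundamental lemma of the sieve, both sums equal $1_{\gcd(a,q)=1}\,y/\varphi(q)+O_A(X\cL^{-A})$ for every $A$. By partial summation,
\[
P(\xi)=\sum_{n\le2X}(\vartheta-\vartheta')(n)e^{2\pi in\xi}
\]
is $O_A(X\cL^{-A})$ on the arcs. As $\int_0^1|P|^2\ll X\cL$, Parseval's identity gives
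\[
\sum_{X/2<N\le X}\Big|\frac1Y\sum_{t\le Y}(\vartheta-\vartheta')(N-g(t))\Big|^2\le\int_0^1|PG|^2\ll X\cL^{-3}.
\]
For $N$ as in the lemma, the number $\rho(\ell)$ of zeroes of $N-g$ modulo $\ell$ is at most $\min\{2,\ell-1\}$. So the fundamental lemma gives, uniformly in $N$,
\[
\frac1Y\sum_{t\le Y}\vartheta'(N-g(t))\sim\prod_{\ell\le\cL^B}\frac{1-\rho(\ell)/\ell}{1-1/\ell}\gg\frac1{\log\cL}.
\]
Hence $\sum_{t\le Y}\vartheta(N-g(t))$ vanishes for only $o(X)$ of these $N$.
\end{proof}

\section{Prime divisors of $H_D(j)$ without complex multiplication}\label{sec:primes}

In this section, $j\in K$ is not a singular modulus. For a place $v$ of $K$, put
\[
\lambda_v(D)=\sum_{H_D(x)=0}\log^+|x-j|_v^{-1}.
\]
For finite $v$, this is $-\log|H_D(j)|_v$ if $|j|_v\le1$, and $0$ otherwise. By \eqref{eq:colmez}, there is $c_3>0$ such that, for large $|D|$,
\begin{equation}\label{eq:mass}
\sum_vn_v\lambda_v(D)=\sum_{H_D(x)=0}\hgt(x-j)\ge c_3h(D)\log|D|.
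\end{equation}

\begin{prop}\label{prop:key}
Let $\varepsilon,C>0$, and let $T$ be large in terms of $\varepsilon,C,K,j$. For every set $\cP$ of at most $CT$ places of $K$, there are discriminants $D_v$ $(v\in\cP)$ such that all but at most $\varepsilon T$ of the $D\in\D(T)$ satisfy
\[
\sum_{v\in\cP,\ D_v\ne D}n_v\lambda_v(D)\le\varepsilon h(D)\log|D|.
\]
\end{prop}

\begin{proof}
Choose $F$ such that \eqref{eq:typical} has at most $\varepsilon T/2$ exceptions. Let $\cJ$ be the set of singular moduli with discriminant in $\D(T)$ and conductor at most $F$. Let $x_v\in\cJ$ be $v$-adically closest to $j$, and let $D_v$ be its discriminant. Let $\Theta_v$ be the sum of $\log^+|x-j|_v^{-1}$ over the $x\in\cJ$ of discriminant other than $D_v$. In view of \eqref{eq:typical}, it suffices to prove that, uniformly in $\cP$,
\begin{equation}\label{eq:goal}
\sum_{v\in\cP}n_v\Theta_v=o(T^{3/2}\log T).
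\end{equation}

\emph{Archimedean places.} Distinct elements of $\cJ$ are at distance at least $800T^{-4}$ by \cite{BFZ}. So $|x-j|_v\ge T^{-4}$ for $x\ne x_v$. Fix $0<\rho<1$. The reduced quadratic forms attached to the $x$ with $|x-j|_v\le\rho$ are integer points in the dilate by $\sqrt T$ of a compact subset of $\mathbb R^3$. The volume $\eta(\rho)$ of this subset tends to $0$ with $\rho$. Thus
\[
\Theta_v\le(4\eta(\rho)+o(1))T^{3/2}\log T+O_\rho(T^{3/2}),
\]
and so $\Theta_v=o(T^{3/2}\log T)$.

\emph{Finite places.} Let $v$ lie above $p$. We may assume $|j|_v\le1$. Let $\cJ_0$ be the set of $x\in\cJ$ of discriminant other than $D_v$ with $|x-j|_v<1$. For $r\ge2$, let $\cJ_r$ be the set of all $x\in\cJ$ with $|x-j|_v\le p^{-12r}$. If $\cJ_r$ is non-empty, it contains $x_v$. Hence
\begin{equation}\label{eq:layers}
\Theta_v\le24|\cJ_0|\log p+12\log p\sum_{r\ge2,\ |\cJ_r|\ge2}|\cJ_r|.
\end{equation}

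We first bound the sum over $r$. Let $E$ have invariant $j$. Take a finite extension of the completed maximal unramified extension of $\Q_p$ over which $E$ and all $E_x$ $(x\in\cJ)$ have good reduction and all $\alpha_x$ are defined. Let $R$ be its valuation ring and $\varpi$ a uniformizer. By \cite[Proposition 2.3]{GZ},
\[
\ord_\varpi(x-j)=\frac12\sum_{n\ge1}|\mathrm{Isom}_{R/\varpi^n}(E_x,E)|,
\]
and each of these sets has at most $24$ elements. So, for $x\in\cJ_r$, we can identify $E_x$ and $E$ over $R/p^r$. Then $\alpha_x$ becomes an endomorphism of $E_{R/p^r}$ of trace zero and degree at most $T$.

As $r\ge2$, the ideal $p^rR$ has topologically nilpotent divided powers. By Grothendieck--Messing theory \cite[Chapter V]{Mes}, the endomorphisms of $E_{R/p^r}$ act on $H^1_{\mathrm{dR}}(E/R)$, and the lift $E_x$ is determined by its Hodge line in this module. All these Hodge lines agree modulo $p^r$. That of $E_x$ is one of the two eigenlines of $\alpha_x$, whose eigenvalues are $\pm\sqrt D$ if $x$ has discriminant $D$. So at most two $x\in\cJ_r$ give the same line $\Q\alpha_x$. If two do, then $p^r\mid2\sqrt D$, and so $p^{2r}\le4T$. Together with Lemma \ref{lem:lattice}~(2), this shows that $|\cJ_r|\ll T^{3/2}p^{-3r/4}$ whenever $|\cJ_r|\ge2$. The second term in \eqref{eq:layers} is therefore $O(T^{3/2}p^{-3/2}\log p)$. Its sum over all finite places is $O(T^{3/2})$.

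For $p\le F$, the first term in \eqref{eq:layers} is $O_F(T^{3/2})$. Suppose that $p>F$ and $\cJ_0\ne\emptyset$. By (R3), the line $\Q\bar\alpha_x\subseteq\End(\bar E)\otimes\Q$ determines the discriminant of $x$ and leaves at most two possibilities for $x$. At least two lines occur, since $x_v$ also reduces to $j$. By Lemma \ref{lem:lattice}~(2), the reduction is supersingular, $p\le4T^2$, and $|\cJ_0|\ll Tp^{-1/2}+T^{3/2}p^{-1}$. The sum of $p^{-1/2}$ over any $CT$ primes is $o(\sqrt T)$. By Lemma \ref{lem:ss}, the sum of $(\log p)/p$ over the supersingular residue characteristics $p\le4T^2$ is $o(\log T)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:key}
Fix $c>0$. Uniformly in the set of places $\cP$, at most $|\cP|+o(T)$ discriminants $D\in\D(T)$ satisfy $\sum_{v\in\cP}n_v\lambda_v(D)\ge c\,h(D)\log|D|$.
\end{cor}

\begin{proof}
We may assume $|\cP|\le T$. Apply Proposition \ref{prop:key} with any $\varepsilon<c$, and discard the $D_v$.
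\end{proof}

\begin{thm}\label{thm:nonCM}
Suppose that $(j,j')$ is special, that $j\ne j'$, and that $j$ is not a singular modulus. Then $\Sigma$ has density zero.
\end{thm}

\begin{proof}
For a constant $C$, let $\cP$ consist of the archimedean places, the places in $S$, and those of residue characteristic at most $CT$. Then $|\cP|=o(T)$. By Corollary \ref{cor:key}, it suffices to find $C$ such that
\begin{equation}\label{eq:concentrated}
\sum_{v\in\cP}n_v\lambda_v(D)\gg h(D)\log|D|\qquad\text{for $D\in\Sigma(T)$ with $|D|$ large.}
\end{equation}
If $j'$ is a singular modulus of discriminant $d'$, take $C=4|d'|$. Lemma \ref{lem:congruent} gives $\lambda_v(D)=0$ for $v\notin\cP$, so \eqref{eq:mass} implies \eqref{eq:concentrated}.

Otherwise $\Phi_n(j,j')=0$ for some $n>1$, and we take $C=4n$. Let $\pi_1,\pi_2$ be the two $j$-functions on $X_0(n)$. After enlarging $K$, there are a $K$-point $z$ above $(j,j')$ and a non-constant $g\in K(X_0(n))$ whose only pole is $z$. The function $g$ is integral over $K[(\pi_1-j)^{-1}]$ and over $K[(\pi_2-j')^{-1}]$. So, for any point $\xi$ above a pair $(x,y)$ of singular moduli,
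\begin{equation}\label{eq:g}
\log^+|g(\xi)|_v\le c_4\min\{\log^+|x-j|_v^{-1},\log^+|y-j'|_v^{-1}\}+c_v.
\end{equation}
Here the constants are independent of $\xi$, and almost all $c_v$ vanish. Since $\pi_1$ is algebraic over $K(g)$, we also have $\hgt(x)\ll\hgt(g(\xi))+1$.

Let $\Xi$ be the set of $\xi$ for which $x$ has discriminant $D$ and $y$ has discriminant $n^2D$. It is non-empty, because $\cO_D/(\Z+n\cO_D)$ is cyclic of order $n$. It is stable under $\Gal(\Qb/\Q)$, so each zero of $H_D$ occurs equally often as $x$. Let $D\in\Sigma(T)$, and suppose that the minimum in \eqref{eq:g} is positive at a finite place $v\notin S$. Then $v$ divides $H_D(j)$, hence $H_D(j')$. So $j'$ is congruent both to $y$ and to a zero of $H_D$, and Lemma \ref{lem:congruent} gives $v\in\cP$. Now sum \eqref{eq:g} over $v$ with weights $n_v$ and average over $\Xi$. With \eqref{eq:colmez}, this yields \eqref{eq:concentrated}.
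\end{proof}

\section{The support problem for singular moduli}\label{sec:CM}

In this section, $j$ is a singular modulus of discriminant $d$, and $L=\Q(\sqrt d)$.

\begin{thm}\label{thm:CM}
Let $j'\ne j$. Then $\Sigma\setminus\E(j,j')$ has density zero, and $\Sigma$ contains every $D\in\E(j,j')$ with $\Q(\sqrt D)\ne L$.
\end{thm}

Suppose first that $j'$ is not a singular modulus for the field $L$. By Lemma \ref{lem:ss} or by (R1), there are infinitely many primes $p$, inert in $L$ and not below $S$, above which $j'$ is ordinary. Fix such a $p$. By \cite[Theorem 1.1]{JK}, every supersingular invariant in characteristic $p$ is a zero of $H_D$ once $\left(\frac Dp\right)=-1$ and $|D|$ is large. For these $D$, the primes above $p$ divide $H_D(j)$ and do not divide $H_D(j')$. Using more and more primes $p$, we see that $\Sigma$ has density zero.

From now on, $j'\neq j$ is a singular modulus of discriminant $d'$ with $\Q(\sqrt{d'})=L$. We put $f=f_d$, $f'=f_{d'}$, and $\delta=\sqrt d$, and we let $\Omega$ be the set of primes dividing $2ff'$.

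\subsection{Trees and shells}
Let $L_\ell=L\otimes\Q_\ell$. The $\Z_\ell$-lattices in $L_\ell$ modulo $\Q_\ell^*$ are the vertices of an $(\ell+1)$-regular tree. By a \emph{point} we mean a lattice $w\subseteq L$ modulo $\Q^*$, which we identify with its family of vertices $(w_\ell)_\ell$. Let $J(w)$ be the invariant of $\mathbb C/w$. Two points have the same invariant exactly when they differ by an element of $L^*$. We fix a point $o$ with $J(o)=j$.

Let $\alpha\in\End_{\Q_\ell}(L_\ell)$ have trace zero and square $D\in\D$. Its \emph{core} is the set of vertices stable under the maximal order of $\Q_\ell[\alpha]$. The core is a vertex, an edge, or a line according as $\ell$ is inert, ramified, or split in $\Q(\sqrt D)$. A vertex at distance $i$ from it has multiplier ring of conductor $\ell^i$. This is the familiar structure behind isogeny volcanoes \cite{Koh}. We write $\cX(\alpha)$ for the set of vertices at distance $c=\ord_\ell f_D$ from the core. They are the lattices that $(D+\alpha)/2$ preserves and on which it is not scalar modulo $\ell$.

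Let $C_\ell$ be the core of $\delta$. The \emph{level} of a vertex is its distance from $C_\ell$, and its \emph{children} are its neighbours of higher level. Thus $o_\ell$ has level $\ord_\ell f$ and has
\[
k_\ell=\ell-\left(\frac d\ell\right)
\]
children. Every vertex of positive level has $\ell$ children. A vertex is \emph{below} another if it equals it or descends from it. A point is below another if this holds at every $\ell$.

Define $s(\alpha)$ by $\delta\alpha+\alpha\delta=2s(\alpha)$, and call $\alpha$ \emph{non-degenerate} if $s(\alpha)^2\ne dD$. This means that $\delta$ and $\alpha$ generate the matrix algebra or, equivalently, have no common eigenvector over $\overline{\Q}_\ell$. A \emph{shell} for $D$ at $\ell$ is a set $\cX(\alpha)$ that contains $o_\ell$, with $\alpha$ non-degenerate.

Any vertex, edge, or line, as appropriate for $D$, at distance $c$ from $o_\ell$ is the core of a shell, provided that it shares no end with $C_\ell$. Indeed, $\mathrm{GL}_2(\Q_\ell)$ is transitive on cores of each kind. The ends of a line are the eigenlines of $\alpha$. A finite core has an open stabilizer, and conjugating by a suitable element of it makes $\alpha$ non-degenerate.

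A \emph{target} is a point $w$ with $J(w)=j'$ and $w_\ell=o_\ell$ for all $\ell\notin\Omega$. Its level at $\ell$ is $\ord_\ell f'$. We call $D$ \emph{avoidable} if there are shells $\cX_\ell$ for $D$ such that $\prod_{\ell\in\Omega}\cX_\ell$ contains no target. This depends only on the local class of $D$ at $\Omega$.

Shells are related to prime divisors as follows. Let $\fP$ be a prime of $\Qb$ above $p$ at which $j$ is supersingular, and let $B\supseteq L$ be the endomorphism algebra of $\bar E_j$. For $\ell\ne p$, the Tate module identifies $B\otimes\Q_\ell$ with $\End_{\Q_\ell}(L_\ell)$. We write $\cX_\ell(\alpha)$ for the set that $\alpha\in B$ defines at $\ell$. Let $w$ be a point with $w_p=o_p$. An isogeny of degree prime to $p$ identifies $\End(\bar E_{J(w)})$ with the maximal order of $B$ that stabilizes $w_\ell$ for all $\ell\ne p$. By (R2),
\begin{equation}\label{eq:criterion}
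\fP\mid H_D(J(w))\iff\text{some $\alpha\in B$ has $\alpha^2=D$ and $w_\ell\in\cX_\ell(\alpha)$ for all $\ell\ne p$.}
\end{equation}

\subsection{From shells to primes}

\begin{prop}\label{prop:realize}
The avoidable discriminants in $\Sigma$ have density zero.
\end{prop}

\begin{proof}
Finitely many local classes at $\Omega$ cover $\D$ up to a set of arbitrarily small density. So it suffices to treat the class of one avoidable $D_0$. Let $\beta_\ell$ $(\ell\in\Omega)$ define shells for $D_0$ whose product contains no target. We have $s(\beta_\ell)\in\Z_\ell$, as one sees from the trace of $(d+\delta)(D_0+\beta_\ell)/4$, which preserves $o_\ell$.

\emph{Step 1: congruence conditions.} The elements $f'\delta$ and $\beta_\ell$ generate an order $R$ of the matrix algebra. Let $\beta\equiv\beta_\ell \bmod 2\ell R$ have trace zero and square $D_0$. Then $f'\delta$ and $\beta$ also generate $R$, by Nakayama's lemma. An $R$-stable vertex lies in $\cX(\beta)$ if and only if it lies in $\cX(\beta_\ell)$. Hence $\cX(\beta)$ contains $o_\ell$ and has the same vertices of level $\ord_\ell f'$ as $\cX(\beta_\ell)$.

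Write $\beta_\ell=s(\beta_\ell)\delta/d+\gamma$. Then $\gamma$ anticommutes with $\delta$, and $\gamma^2=D_0-s(\beta_\ell)^2/d\ne0$. Rescaling $\gamma$ by a factor close to $1$ shows that every $s$ close to $s(\beta_\ell)$ equals $s(\beta)$ for some $\beta$ as above. Multiplying $\beta$ by an $\ell$-adic unit does not change $\cX(\beta)$, and lets us pass from $D_0$ to any $D$ in its class.

We conclude that there are positive integers $m\mid M$, composed of primes in $\Omega$, with the following property. For each $D$ in the class, there is $0\le s_0<M$ such that, for every integer $s\equiv s_0 \bmod M$,
\begin{enumerate}
\item[(a)] the $\Omega$-part of $dD-s^2$ is $m$, and
\item[(b)] there are shells $\cX(\alpha_\ell)$ for $D$ $(\ell\in\Omega)$ with $s(\alpha_\ell)=s$ whose product contains no target.
\end{enumerate}

\emph{Step 2: a prime.} With $s=s_0+Mt$, we have $(dD-s^2)/m=N-g(t)$, where $N=(dD-s_0^2)/m$ and $g(t)=(2s_0Mt+M^2t^2)/m$. By (a), no prime in $\Omega$ divides a value of this polynomial. Any other prime is odd, and the polynomial has degree $2$ modulo that prime. So Lemma \ref{lem:DH} applies for each of the finitely many $s_0$. For all $D$ in the class outside a set of density zero, we obtain $s\equiv s_0 \bmod M$ with
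\[
dD-s^2=mp,\qquad p\text{ prime},\qquad p\gg|D|.
\]
We will show that such a $D$ is not in $\Sigma$ if $|D|$ is large. In particular, we may assume that $p\nmid2dd'$ and that $p$ is not below $S$.

\emph{Step 3: a divisor of $H_D(j)$.} Consider the algebra with generators $\delta,\alpha$ and relations $\delta^2=d$, $\alpha^2=D$, $\delta\alpha+\alpha\delta=2s$. It is a definite quaternion algebra, and it splits at each $\ell\in\Omega$ by (b). It also splits at each $\ell\notin\Omega\cup\{p\}$, since $\delta$ and $\alpha$ generate an order of reduced discriminant $4mp$. So it is ramified exactly at $p$ and $\infty$, and $p$ is inert in $L$. Choose $\fP$ above $p$. By the Skolem--Noether theorem, we may identify the algebra with $B$, compatibly with $L$.

For $\ell\in\Omega$, the same theorem gives $b_\ell\in L_\ell^*$ with $\alpha=b_\ell\alpha_\ell b_\ell^{-1}$. For $\ell\notin\Omega\cup\{p\}$, the elements $\delta$ and $\alpha$ generate a maximal order at $\ell$. So $\cX_\ell(\alpha)$ has exactly one vertex of level $0$. Write it as $b_\ell o_\ell$ with $b_\ell\in L_\ell^*$, taking $b_\ell=1$ for almost all $\ell$. Put $b_p=1$ and $b=(b_\ell)_\ell$. By the main theorem of complex multiplication \cite[Theorem 5.7]{Shi}, there is $\sigma\in\Gal(\Qb/L)$ with $J(bw)=\sigma(J(w))$ for all points $w$. By \eqref{eq:criterion} applied to $bo$, we have $\fP\mid H_D(\sigma j)$.

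\emph{Step 4: it does not divide $H_D(j')$.} Suppose that $\fP\mid H_D(\sigma j')$. Choose $w$ with $J(w)=\sigma j'$. Then $w_p=o_p$, as both have level $0$. Let $\alpha'$ be given by \eqref{eq:criterion}. Both $\alpha'$ and $(f'/f)\delta$ are endomorphisms of $\bar E_{J(w)}$. By Lemma \ref{lem:lattice}~(1), $t'=2s(\alpha')f'/f$ is an integer, and $4d'D-t'^2$ is a non-negative multiple of $p$. Since $f^2d'=f'^2d$ and $dD\equiv s^2 \bmod p$, we get
\[
ft'\equiv\pm2f's \mod p.
\]
Both sides are $O(\sqrt{|D|})$, so they are equal; a similar comparison is used in \cite{CG}. After changing the sign of $\alpha'$ if necessary, we have $s(\alpha')=s$. Hence $\alpha'=\tau\alpha\tau^{-1}$ for some $\tau\in L^*$.

The point $w'=b^{-1}\tau^{-1}w$ has $J(w')=j'$, and $w'_\ell\in\cX(\alpha_\ell)$ for $\ell\in\Omega$. For $\ell\notin\Omega$, it has level $0$, so $w'_\ell=o_\ell$ by the choice of $b_\ell$. Thus $w'$ is a target, contrary to (b). Therefore $\sigma^{-1}\fP$ divides $H_D(j)$ and not $H_D(j')$.
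\end{proof}

\subsection{The eight exceptional pairs}
It remains to decide which discriminants are avoidable. If a point $w$ is below a point $z$ with multiplier ring $\cO$, then $z=\cO w$. This has the following consequence.
\begin{enumerate}
\item[(T)] Two points with the same multiplier ring $\cO$ that each have a target below them have the same invariant. The targets below one such point form a single orbit of $\cO^*/\{\pm1\}$.
\end{enumerate}
The group $\cO^*/\{\pm1\}$ acts freely on the children of each $z_\ell$, since a non-maximal order has only the units $\pm1$.

Call a shell \emph{descending} if its core is below $o_\ell$. The shell itself is then below $o_\ell$. Suppose we choose one child of $o_\ell$, or two children if $\left(\frac D\ell\right)=1$. Then there is a descending shell whose vertices other than $o_\ell$ all lie below the chosen children. So descending shells exist unless $\ell=2$ and $d\equiv D\equiv1 \bmod 8$.

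\begin{lem}\label{lem:local}
Suppose that descending shells exist at $\ell$. Let $e\ge1$, and let $U$ be a set of vertices lying $e$ steps below $o_\ell$, with at most one below each child. Then some shell is descending and disjoint from $U$, or has no vertex of level $\ord_\ell f+e$, unless one of the following holds:
\begin{enumerate}
\item[(A)] $\left(\frac D\ell\right)=1$, $e=1$, and $k_\ell\le|U|+1$;
\item[(B)] $|U|=\ell+1$, and either the cores are edges and $(c,e)=(0,1)$, or the cores are vertices and $(c,e)=(1,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\left(\frac D\ell\right)=1$, a descending shell consists of two rays through different children. If $e\ge2$, each ray can miss $U$. If $e=1$, we need two children outside $U$.

Now let $\left(\frac D\ell\right)\ne1$. Suppose that the kind of core and $(c,e)$ are as in (B), but $|U|\le\ell$. Take a neighbour $z$ of $o_\ell$ that is on no geodesic from $o_\ell$ to $U$, and use the core $\{o_\ell,z\}$ or $\{z\}$ respectively. If $z$ is a child, the shell is descending and misses $U$. If not, all its levels are less than $\ord_\ell f+e$.

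In the other cases, we use a descending shell through one child $z$, so at most one vertex $w\in U$ has to be missed. If $c=0$, the shell does not reach the level of $w$. Let $c\ge1$. We arrange that the distance from $w$ to the core is not $c$.
\begin{itemize}
\item If $e=1$, this distance is $c-1$.
\item If $e=2$ and $c\ge2$, put the core below $w$, at distance $c-2$. If $e=2$ and $c=1$, the core is an edge or a line, and we let it contain $w$.
\item If $e\ge3$, $c=1$, and the core is a line, let it contain $w$. In the other cases with $e\ge3$, choose the core so that the geodesic from $w$ to it meets $z$. The distance is then $(e-1)+(c-1)>c$.\qedhere
\end{itemize}
\end{proof}

In case (A) we will use one more kind of shell. Suppose that $\left(\frac D\ell\right)=1$ and $\left(\frac d\ell\right)\ne-1$. Then there is a vertex $z_\ell\ne o_\ell$ of the same level as $o_\ell$. Join any child of $o_\ell$ to any child of $z_\ell$, and prolong the path downwards at both ends. We call the resulting shell a \emph{bridge}. Its only vertices of level $\ord_\ell f+1$ are the two chosen children.

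\begin{prop}\label{prop:classify}
A discriminant $D$ is avoidable if and only if $D\notin\E(j,j')$.
\end{prop}

\begin{proof}
At $\ell=2$, the shells are lines through $o_2$ exactly when $D\equiv1 \bmod 8$, and edges at $o_2$ exactly when $D\equiv8,12 \bmod 16$. The cores are vertices with $c=1$ exactly when $D\equiv20 \bmod 32$. At $\ell=3$, the shells are lines through $o_3$ exactly when $D\equiv1 \bmod 3$.

Let $D\in\E(j,j')$. In rows 1, 2, 4, and 5 of Table \ref{tab}, we have $f=1$, $f'=\ell$, and $h(d')=1$. A shell at $\ell$ is a line other than $C_\ell$ or, in row 1, possibly an edge at the single vertex of $C_2$. So it has a vertex of level $1$, and replacing $o_\ell$ by this vertex gives a target. In row 3, a shell at $2$ contains both children of a vertex of level $1$. By (T), these give both zeroes of $H_{-48}$. In row 6, a line through $o_2$ contains a neighbour of $o_2$ on $C_2$. This gives a target, since the primes above $2$ are not principal. So $D$ is not avoidable.

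For the converse, we construct shells that avoid the targets in all other cases. Wherever no shell is specified, we take a descending one.

\textbf{Case 1:} $d$ and $D$ are not both $1$ modulo $8$.

If no target is below $o$, we are done. Otherwise, $f'/f$ is an integer greater than $1$, and there are $u=|\cO_d^*|/2$ targets below $o$. For each $\ell\mid f'/f$, their components at $\ell$ form a set $U$ as in Lemma \ref{lem:local}, with $|U|=u$ and $e=\ord_\ell(f'/f)$. So $D$ is avoidable unless (A) or (B) holds at every $\ell\mid f'/f$. We assume that this is so.

If $u=2$, then $d=-4$, and the only possibility is (A) with $\ell=2$. This is row 4.

If $u=3$, then $d=-3$, and the possibilities are (A) with $\ell\in\{2,3\}$ and (B) with $\ell=2$. The values $f'=2,3,4$ give rows 1, 2, and 3. Let $f'\in\{6,12\}$. A descending shell at $2$ has at most two vertices of level $\ord_2f'$. Use a bridge at $3$. By (T), each of these vertices rules out at most one of the three children of $o_3$, and at most one of the three children of $z_3$. So $D$ is avoidable.

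If $u=1$, then (A) holds with $k_\ell=2$. So $f'/f\in\{2,3,6\}$, and bridges exist at each $\ell\mid f'/f$. If $f'/f=\ell$, then (T) rules out at most one child of $o_\ell$ and one of $z_\ell$, and we take the other two. If $f'/f=6$, there is at most one target below each of the points with components $(o_2,o_3)$, $(o_2,z_3)$, $(z_2,o_3)$, $(z_2,z_3)$ at $2$ and $3$, and $o_\ell$ elsewhere. We avoid these four targets by our choice of the child of $o_2$, $z_3$, $o_3$, $z_2$ respectively. So $D$ is avoidable.

\textbf{Case 2:} $d\equiv D\equiv1 \bmod 8$.

Let $\mathfrak l$ be an ideal of $\cO_d$ of norm $2$, and put $o^{(i)}=\mathfrak l^io$. These points agree with $o$ away from $2$, and their components at $2$ run along the line $C_2$. The equations $a^2+|d|b^2=8$ and $a^2+|d|b^2=16$ with $b\neq0$ show that $\mathfrak l$ is principal only for $d=-7$, and $\mathfrak l^2$ only for $d\in\{-7,-15\}$.

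For $i\le0\le i'$ with $i<i'$, let $[i,i']$ denote a shell at $2$ that follows $C_2$ from $o^{(i)}$ to $o^{(i')}$ and descends at both ends. With descending shells at the odd primes, every target in the product lies below some $o^{(n)}$. So we may assume $f\mid f'$. By (T), there is at most one target below each $o^{(n)}$. If $d\ne-7$, two consecutive $o^{(n)}$ cannot both have one.

If $f'=f$, then $[0,1]$ or $[-1,0]$ works unless $J(o^{(1)})=J(o^{(-1)})=j'$. As $j'\ne j$, this forces $d=-15$, which is row 6.

If $d=-7$ and $f'>1$, use $[0,1]$, so that at most two targets have to be avoided. If an odd $\ell$ divides $f'$, then $k_\ell\ge4$. We take a descending shell at $\ell$ through children that lie above neither target. If $4\mid f'$, the two descending rays at $2$ can miss the targets. This leaves $f'=2$, which is row 5.

If $d\ne-7$ and $f'$ is even, choose $i\in\{-1,-2\}$ and $i'\in\{1,2\}$ with no target below $o^{(i)}$ or $o^{(i')}$. Then $[i,i']$ works.

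Finally, let $d\ne-7$, and let $f'\ne f$ be odd. Use $[0,1]$, so that at most one target has to be avoided. Lemma \ref{lem:local} achieves this unless $f'=3f$ and $\left(\frac d3\right)=\left(\frac D3\right)=1$. In that case, use a bridge at $3$. Let $y\in\{o_3,z_3\}$, and replace the components of $o^{(0)}$ and $o^{(1)}$ at $3$ by $y$. The two resulting points differ by $\mathfrak l$, so by (T) they have at most one target below them in total. One of the two children of $y$ avoids it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
The first assertion follows from Propositions \ref{prop:realize} and \ref{prop:classify}. Let $D\in\E(j,j')$ with $\Q(\sqrt D)\ne L$, and let $\fP$ above $p$ divide $H_D(j)$. Two different quadratic fields act on $\bar E_j$ up to isogeny. So $j$ is supersingular at $\fP$, and so is $j'$ by (R1). If $p\le3$, there is only one supersingular invariant, and hence $\fP\mid H_D(j')$.

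If $p>3$, then $p\notin\Omega$. The element $\alpha$ given by \eqref{eq:criterion} for $w=o$ is non-degenerate, because $B$ is definite and $\alpha\notin L$. By Proposition \ref{prop:classify}, the product of the shells $\cX_\ell(\alpha)$ with $\ell\in\Omega$ contains a target. Then \eqref{eq:criterion} gives $\fP\mid H_D(j')$.
\end{proof}

\section{The support problem for non-special pairs}\label{sec:generic}

In this section, up to the proof of Corollary \ref{cor:main}, the pair $(j,j')$ is not special. Let $x,y$ be zeroes of $H_D$ with $D<-4$. The degree on $\Hom(E_x,E_y)$ is a positive definite binary form of discriminant $D$. Let $r(n)$ be its number of primitive representations of $n$ up to sign. These give $r(n)$ distinct points above $(x,y)$ on the normalization $Y_0(n)$ of the curve $\Phi_n=0$. So $\Phi_n$ vanishes to order at least $r(n)$ at $(x,y)$. Expanding it there gives, for finite $v\notin S$,
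\begin{equation}\label{eq:taylor}
|\Phi_n(j,j')|_v\le\max\{|x-j|_v,|y-j'|_v\}^{r(n)}.
\end{equation}

\begin{thm}\label{thm:log}
The upper logarithmic density of $\Sigma$ is at most $[\Q(j):\Q]/(3L(2,\chi_{-3}))$.
\end{thm}

\begin{proof}
Put $K_0=\Q(j)$. For a finite place $\fq$ of $K_0$, let $\Delta(\fq)$ be the least $|D|>4$ with $D\in\Sigma$ and $\lambda_\fq(D)>0$, or $\infty$ if there is none. By \eqref{eq:mass} and Corollary \ref{cor:key} over $K_0$,
\[
|\Sigma(T)|\le|\{\fq;\ \Delta(\fq)\le T\}|+o(T).
\]
Call $\fq$ \emph{good} if its residue characteristic $p$ exceeds $\Delta(\fq)$, is unramified in $K$, and is not below $S$. Only $o(T)$ places with $\Delta(\fq)\le T$ are not good. Partial summation gives
\begin{equation}\label{eq:partial}
\sum_{D\in\Sigma(T)}\frac1{|D|}\le Z(T)+o(\log T),\qquad\text{where } Z(T)=\sum_{\fq\text{ good},\ \Delta(\fq)\le T}\frac1{\Delta(\fq)}.
\end{equation}

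Let $\fq$ be good, put $\Delta=\Delta(\fq)$, and let $v$ be any place of $K$ above $\fq$. Then $j$ and $j'$ are congruent at $v$ to zeroes $x$ and $y$ of $H_{-\Delta}$. As $p$ is unramified in $K(x,y)$, inequality \eqref{eq:taylor} gives
\begin{equation}\label{eq:lower}
-\log|\Phi_n(j,j')|_v\ge r(n)\log\Delta.
\end{equation}
Rankin \cite{Ran} proved that, among positive definite binary forms of given discriminant, the value at $2$ of the Epstein zeta function is least for the hexagonal form. For $a^2+ab+b^2$, this value is $6\zeta(2)L(2,\chi_{-3})$. Hence
\[
\sum_{n\ge1}\frac{r(n)}{n^2}\ge\frac\kappa\Delta,\qquad\text{where }\kappa=\frac{9\zeta(2)L(2,\chi_{-3})}{\zeta(4)}.
\]
Fix $M\ge1$. Since $\sum_{n\le N}r(n)\ll1+N/\sqrt\Delta$, the terms with $n>M\sqrt\Delta$ contribute $O(1/(M\Delta))$.

Multiply \eqref{eq:lower} by $n_v/(n^2\log 2n)$. Sum over $n\le M\sqrt\Delta$, over $v\mid\fq$, and over the good $\fq$ with $\Delta(\fq)\le T$. We have $\sum_{v\mid\fq}n_v\ge1/[K_0:\Q]$, and $\log\Delta/\log(2M\sqrt\Delta)\to2$ as $\Delta\to\infty$. Using \eqref{eq:upper} and $\sum_{n\le N}\psi(n)n^{-2}\sim\frac{\zeta(2)}{\zeta(4)}\log N$, we obtain
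\[
\frac{2\kappa-O(1/M)}{[K_0:\Q]}\,Z(T)-O_M(1)\le\sum_{n\le M\sqrt T}\frac{\hgt(\Phi_n(j,j'))}{n^2\log2n}\le\Big(\frac{3\zeta(2)}{\zeta(4)}+o(1)\Big)\log T.
\]
Letting $T$ and then $M$ tend to infinity gives $\limsup Z(T)/\log T\le[K_0:\Q]/(6L(2,\chi_{-3}))$. The theorem follows from \eqref{eq:partial}, as $\sum_{D\in\D(T)}1/|D|\sim\frac12\log T$.
\end{proof}

The next proof uses Zarhin's theorem in the same way as \cite{CD}.

\begin{thm}\label{thm:local}
For every local class $A$, we have $|(A\setminus\Sigma)(T)|\gg\sqrt T/(\log T)^3$ for arbitrarily large $T$.
\end{thm}

\begin{proof}
Let $E,E'$ be elliptic curves over $K$ with invariants $j,j'$. For a prime $\fp$ of good ordinary reduction of $E$, let $D_\fp$ be the discriminant of the endomorphism ring of the reduction. Then $|D_\fp|\le4N\fp$ and $\fp\mid H_{D_\fp}(j)$. By Zarhin's theorem \cite{Zar}, in the form \cite[Theorem 2.2]{CD}, the $\fp$ with $D_\fp\in A$ have positive density.

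If $D_\fp\in\Sigma$, then, with finitely many exceptions, $E$ and $E'$ have the same Frobenius field at $\fp$. For curves that have no complex multiplication and are not geometrically isogenous, such primes have density zero \cite{KPR}. So, for arbitrarily large $T$, there are $\gg T/\log T$ primes with $D_\fp\in(A\setminus\Sigma)(T)$. By \eqref{eq:upper}, each discriminant accounts for $O(\sqrt T(\log T)^2)$ of them.
\end{proof}

\begin{thm}\label{thm:div}
Let $m(D)=o(\sqrt{|D|})$. The set $\Sigma'$ of $D$ with $H_D(j)\mid H_D(j')^{m(D)}$ has density zero.
\end{thm}

\begin{proof}
We discard $D=-3,-4$. Put $\Pi=\prod_{n\le\sqrt T}\Phi_n(j,j')$. Then $\Pi\ne0$, and $\hgt(\Pi)\ll T\log T$ by \eqref{eq:upper}. A form of discriminant $D\in\D(T)$ primitively represents some $n\le\sqrt T$. So \eqref{eq:taylor} gives
\begin{equation}\label{eq:Pi}
|\Pi|_v\le\max\{|x-j|_v,|y-j'|_v\}
\end{equation}
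for all zeroes $x,y$ of $H_D$ and all finite $v\notin S$. Let $\cP$ be the set of places with $\lambda_v(D)>0$ for some $D\in\Sigma'(T)$. Its finite places outside $S$ divide $\Pi$, so $|\cP|\ll T$.

Apply Proposition \ref{prop:key} to $\cP$ with $\varepsilon<c_3/2$. Discard its exceptions, and at most $\varepsilon T$ exceptions to \eqref{eq:typical}. Discard also the $o(T)$ discriminants $D_v$ for which $v$ is archimedean, lies in $S$, or has residue characteristic at most $4T$. By \eqref{eq:mass}, each remaining $D\in\Sigma'(T)$ satisfies
\begin{equation}\label{eq:own}
\sum_{v\in\cP,\ D_v=D}n_v\lambda_v(D)\gg_\varepsilon\sqrt T\log T.
\end{equation}
At the places in this sum, the zeroes of $H_D$ are pairwise incongruent by Lemma \ref{lem:congruent}. So $|H_D(j)|_v=|x-j|_v$ and $|H_D(j')|_v=|y-j'|_v$ for suitable zeroes $x,y$. The divisibility and \eqref{eq:Pi} now give $\lambda_v(D)\le-m(D)\log|\Pi|_v$. Each $v$ occurs for only one $D$, so the left-hand sides of \eqref{eq:own} add up to $o(\sqrt T)\hgt(\Pi)=o(T^{3/2}\log T)$. Hence $|\Sigma'(T)|\le2\varepsilon T+o(T)$.
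\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $j\ne j'$. If the pair is not special, then (1), (2), and (3) contradict the corresponding parts of Theorem \ref{thm:generic}. If it is special, we use Theorem \ref{thm:special}. Each $\E(j,j')$ has density at most $1/2$, is empty unless the pair is in Table \ref{tab}, and contains no $D\equiv5 \bmod 24$. This again contradicts each of (1), (2), and (3). Finally, $\Sigma(0,54000)$ has density exactly $1/2$.
\end{proof}

\end{document}
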